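# Two-loop CP violation in the $ZZZ$ and $ZWW$ vertices in the alignment limit of the Two-Higgs-Doublet Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CP-violating form factors $f_4$ of the $ZZZ$ and $ZWW$ vertices are known at one loop in the Two-Higgs-Doublet Model. They are proportional to the invariant $\mathrm{Im}\,J_2$ and vanish in the alignment limit. We calculate them in that limit at two loops, together with the corresponding photon vertices. The result is finite, gauge independent and proportional to the surviving invariant $\mathrm{Im}\,J_{30}$. We give it as a parametric integral for arbitrary masses and energy, and in closed form for a heavy second doublet of mass $M$. The $ZWW$ and $ZZZ$ form factors fall as $M^{-4}$ and $M^{-6}$, two powers more slowly than at one loop. They remain far below experimental sensitivity.

## 1 Introduction

Among the anomalous $VZZ$ and $VW^+W^-$ couplings ($V=\gamma,Z$) [1, 2], the form factor $f_4$ is the one that violates CP while conserving P. It is therefore the natural probe of CP violation in a scalar potential. In the Two-Higgs-Doublet Model (2HDM), such CP violation is governed by three invariants [3, 4], which may be taken to be $\mathrm{Im}\,J_1$, $\mathrm{Im}\,J_2$ and $\mathrm{Im}\,J_{30}$ [5].

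One-loop contributions to $f_4$ were studied for $ZWW$ in Ref. [6] and for $ZZZ$ in Ref. [7]. Grzadkowski, Ogreid and Osland [8] completed the set of diagrams and traced both form factors to $\mathrm{Im}\,J_2$. Bélusca-Maïto et al. [9] established the gauge independence of the $ZZZ$ result. They also showed that it decouples as $M^{-8}$, corresponding to an operator of dimension twelve. One-loop results exist for models with several inert doublets as well [10].

The one-loop 2HDM form factors vanish in the alignment limit, which is the region favoured by the LHC. Only $\mathrm{Im}\,J_{30}$ survives there [5], and Ref. [8] concluded that charged-Higgs pairs are needed to reach it. Haber, Keus and Santos [11] identified the cubic couplings that carry this CP violation, proposed signals with the new scalars in the final state, and discussed loop-induced form factors. Keus [12] has exhibited two-loop diagrams for the photon vertices in models with a larger, $\mathbb Z_2$-symmetric scalar sector. The idea that scalar self-couplings can feed $f_4$ at higher orders is thus not new. We know of no calculation of the 2HDM form factors beyond one loop, however, and candidate diagrams can cancel, as they do through three loops in the model of Ref. [13].

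Here we obtain the complete two-loop form factors in the alignment limit and show that they do not vanish. Section 2 fixes the notation, and section 3 gives the general result. The $ZZZ$ and $ZWW$ vertices are evaluated in sections 4 and 5. Section 6 treats asymmetries in $e^+e^-$ collisions, and section 7 contains a discussion. The calculations are in the appendices.

## 2 The model

We work in the Higgs basis, $\langle\Phi_1^0\rangle=v/\sqrt2$ and $\langle\Phi_2\rangle=0$. The terms of the potential that may be complex are

$$
V\supset Y_3\,\Phi_1^\dagger\Phi_2+\tfrac12 Z_5(\Phi_1^\dagger\Phi_2)^2+\left(Z_6\,\Phi_1^\dagger\Phi_1+Z_7\,\Phi_2^\dagger\Phi_2\right)\Phi_1^\dagger\Phi_2+\text{H.c.}
\tag{2.1}
$$

Let $e_i$ denote the gauge couplings of the neutral scalars $H_i$, normalized to $\sum_i e_i^2=v^2$. Alignment means $e_2=e_3=0$, that is, $Z_6=Y_3=0$.

We rephase $\Phi_2$ to make $Z_5$ real. Then $\Phi_2=\big(H^+,(H_2+iH_3)/\sqrt2\big)^T$ in terms of mass eigenstates, and we define

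$$
M^2=\tfrac12(M_2^2+M_3^2),\qquad \Delta=\tfrac12(M_2^2-M_3^2)=\tfrac12Z_5v^2 .
\tag{2.2}
$$

No mass ordering is assumed. The coupling $Z_7$ gives the cubic interaction

$$
V_3=(q_2H_2+q_3H_3)\,\Phi_2^\dagger\Phi_2,\qquad q_2=v\,\mathrm{Re}\,Z_7,\quad q_3=-v\,\mathrm{Im}\,Z_7 .
\tag{2.3}
$$

In this limit $\mathrm{Im}\,J_1=\mathrm{Im}\,J_2=0$, and the potential violates CP exactly when [5]

$$
\mathrm{Im}\,J_{30}=\frac{q_2q_3\,(M_3^2-M_2^2)}{v^4}=\tfrac12\,\mathrm{Im}(Z_5^*Z_7^2)
\tag{2.4}
$$

is non-zero.

With $s_W=\sin\theta_W$, $c_W=\cos\theta_W$ and $g_Z=g/c_W$, the covariant derivative is

$$
D_\mu=\partial_\mu+ieQA_\mu+ig_Z(T_3-Qs_W^2)Z_\mu+\frac{ig}{\sqrt2}(\tau^+W^+_\mu+\tau^-W^-_\mu).
\tag{2.5}
$$

The $Z$ charges of the two components of $\Phi_2$ are $z_+=\frac12g_Z\cos2\theta_W$ and $z_0=-\frac12g_Z$.

We consider CP violation from the potential only. The CKM matrix is taken real, $\Phi_2$ has no Yukawa couplings, and the electron is massless.

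## 3 The two-loop vertex

### 3.1 Lorentz structure

An off-shell $V=\gamma,Z$ has incoming momentum $p_1$, with $s=p_1^2$, and couples to a conserved current. The outgoing bosons have momenta $p_2,p_3$ and mass $m=M_Z$ or $M_W$. All three polarization vectors thus obey $\epsilon_a\cdot p_a=0$. Writing the Feynman rule as $i\Gamma$, the P-even, CP-odd part is [1, 2]

$$
\Gamma\supset i\mathcal F\left[(\epsilon_1\cdot\epsilon_2)(\epsilon_3\cdot p_1)+(\epsilon_1\cdot\epsilon_3)(\epsilon_2\cdot p_1)\right],
\tag{3.1}
$$

$$
\mathcal F^{VZZ}=e\,\frac{s-M_V^2}{M_Z^2}\,f_4^{VZZ},\qquad \mathcal F^{VWW}=g_{VWW}\,f_4^{VWW},
\tag{3.2}
$$

where $g_{\gamma WW}=-e$ and $g_{ZWW}=-gc_W$.

### 3.2 Diagrams

The Lagrangian conserves CP when $Z_7=0$. A CP-odd diagram must therefore contain a $Z_7$ vertex, or a counterterm generated by one.

*Irreducible diagrams.* A vertex with only two internal lines carries external gauge legs. Such a vertex never turns a $\Phi_2$ line into another kind of line, because $\langle\Phi_2\rangle=0$. A $Z_7$ vertex has three $\Phi_2$ legs, all internal, so it must be a branch point of the diagram.

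A one-loop diagram has no branch point. A two-loop diagram is a figure-eight or a sunset. In a figure-eight, three $\Phi_2$ line ends at the single branch point cannot pair up. In a sunset, the three $\Phi_2$ lines run to the other branch point, which must also be a $Z_7$ vertex. What remains is the sunset with two vertices (2.3), with the three gauge bosons attached in all possible ways.

*Counterterms.* A single counterterm odd in $\Phi_2$ cannot be inserted in a closed loop. The even counterterms shift real parameters and $Z_5$, and the phase of $Z_5+\delta Z_5$ can be rotated away. There is no counterterm of the form (3.1).

*Reducible diagrams.* Tadpoles are cancelled by counterterms. Mixing of a vector leg with a scalar is proportional to $\epsilon_a\cdot p_a=0$. A transverse self-energy multiplies a lower-order vertex, which conserves CP.

The same argument applies to the full amplitudes $e^+e^-\to ZZ,\ W^+W^-$. The sunset has no room for an electron line, and scalar exchange in the $s$ channel vanishes for massless electrons. Hence the sunset gives the entire CP-odd amplitude through two loops. It contains no gauge-boson, Goldstone or ghost propagator and is gauge independent.

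### 3.3 Results

Collect the four real components of $\Phi_2$ in a vector, and set

$$
\mathcal M^2=\mathrm{diag}(M_{H^\pm}^2,M_{H^\pm}^2,M_2^2,M_3^2),\qquad q=(0,0,q_2,q_3)^T .
$$

Let $\Lambda_a$ be the antisymmetric $4\times4$ matrix through which leg $a$ enters $D=\partial+i\Lambda_aV_a$ in this basis.

The three lines $\ell=A,B,C$ of the sunset have Schwinger parameters $T_\ell$. Define

$$
U=T_AT_B+T_BT_C+T_CT_A,\qquad t=\frac{T_AT_BT_C}{U}.
\tag{3.3}
$$

Each line is parametrized by $u\in[0,1]$, from the cubic vertex $y$ to the cubic vertex $x$. Leg $a$ sits on line $\ell_a$ at $u_a$, and $\partial_a=\partial/\partial u_a$. We need

$$
R_{ab}=t(u_a-u_b)^2+
\begin{cases}
T_{\ell_a}|u_a-u_b|\,(1-|u_a-u_b|), & \ell_a=\ell_b,\\
T_{\ell_a}u_a(1-u_a)+T_{\ell_b}u_b(1-u_b), & \ell_a\neq\ell_b .
\end{cases}
\tag{3.4}
$$

Let $P_\ell$ be the ordered product along line $\ell$, with larger $u$ to the left. It contains $\Lambda_a$ for each leg and $e^{-\delta u\,T_\ell\mathcal M^2}$ for each segment of length $\delta u$.

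The two-loop form factor of any of the four vertices is then

$$
\boxed{\;i\mathcal F=\frac1{2(4\pi)^4}\int_0^\infty\frac{d^3T}{U^2}\sum_{\ell_1,\ell_2,\ell_3}\int_0^1d^3u\;\mathcal C\,\big(K_{12;3}+K_{13;2}\big)\,e^{E}\;}
\tag{3.5}
$$

with

$$
\begin{aligned}
\mathcal C&=\tfrac14\,(q^TP_Aq)\,\mathrm{tr}(P_B^TP_C)+\tfrac12\,q^TP_AP_B^TP_C\,q,\\
K_{12;3}&=2\,(T_{\ell_1}\delta_{\ell_1\ell_2}-t)\;\partial_3(R_{13}-R_{23}),\\
E&=\tfrac12s\,(R_{12}+R_{13}-R_{23})+m^2R_{23}.
\end{aligned}
\tag{3.6}
$$

The $u$ integrations are to be done first. Appendix A derives (3.5), shows that it needs no ultraviolet subtraction, and extracts the factor $\mathrm{Im}\,J_{30}$.

The integral converges in the physical region below $\sqrt s=2M_{\min}$, where $M_{\min}$ is the lightest $\Phi_2$ mass. Elsewhere it is defined by continuation. Integrating over the common scale of the $T_\ell$ leaves an ordinary five-dimensional Feynman integral, with the usual $i0$ prescription.

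## 4 The $ZZZ$ vertex

For heavy scalars we expand in $s/M^2$ and $v^2/M^2$ at fixed quartic couplings. All results then share the factor

$$
\mathcal N=\frac{g_Z^2}{(4\pi)^4}\,\frac{v^4}{M^4}\,\mathrm{Im}\,J_{30}.
\tag{4.1}
$$

They involve a single transcendental number,

$$
L=\sum_{k\ge0}\left[\frac1{(3k+1)^2}-\frac1{(3k+2)^2}\right]=0.7813024129\ldots
\tag{4.2}
$$

Up to relative corrections $O(s/M^2,v^2/M^2)$, appendices B and D give

$$
\boxed{\;f_4^{ZZZ}=\frac{c_1+c_2\cos^22\theta_W}{8\sin2\theta_W}\,\frac{M_Z^2}{M^2}\,\mathcal N,\qquad
f_4^{\gamma ZZ}=\frac{c_2\cos2\theta_W}{8}\,\frac{M_Z^2}{M^2}\,\mathcal N\;}
\tag{4.3}
$$

where

$$
c_1=\frac{840L-653}{1458}\simeq2.259\times10^{-3},\qquad c_2=\frac{2(30L-23)}{729}\simeq1.205\times10^{-3}.
\tag{4.4}
$$

The neutral ($c_1$) and charged ($c_2$) loops add constructively. The photon form factor, absent at one loop [7], is of the same order as the $Z$ form factor.

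For the photon, the leading term in the external momenta is simple for arbitrary scalar mass ratios:

$$
\begin{aligned}
f_4^{\gamma ZZ}={}&\frac{g_Z^2\cos2\theta_W\,M_Z^2\,q_2q_3}{12(4\pi)^4}\int\frac{d^3T}{U^2}\,t^2(T_B+T_C)\,e^{-M^2T_A-M_{H^\pm}^2(T_B+T_C)}\\
&\times\int_0^1dw\,w\sinh\!\left[\tfrac12(M_3^2-M_2^2)\,T_Aw\right].
\end{aligned}
\tag{4.5}
$$

The integrand has a fixed sign. This term therefore has the sign of $\mathrm{Im}\,J_{30}$ for every spectrum, and it vanishes if and only if the potential conserves CP.

## 5 The $ZW^+W^-$ vertex

To the same accuracy, appendices C and D give

$$
\boxed{\;f_4^{ZWW}=c_3\,\mathcal N,\qquad c_3=\frac{11\,(11-12L)}{3888}\simeq4.596\times10^{-3}\;}
\tag{5.1}
$$

The $\gamma WW$ form factor vanishes at this order and is $O(M^{-6})$.

Slightly away from alignment, the one-loop result of Ref. [8] reduces for heavy scalars to (appendix E)

$$
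\big|f_4^{ZWW}\big|_{\text{1-loop}}\simeq\frac{g_Z^2}{(4\pi)^2}\,\frac{|e_1e_2e_3|}{v^3}\,\frac{|M_3^2-M_2^2|}{48M^2}.
\tag{5.2}
$$

Since $e_{2,3}=O(Z_6v^3/M^2)$, this falls as $M^{-6}$. The mass splitting cancels in the ratio of (5.1) to (5.2):

$$
\left|\frac{\text{two-loop}}{\text{one-loop}}\right|\simeq1.4\times10^{-3}\;\frac{|q_2q_3|}{M^2}\,\frac{v^2}{|e_2e_3|}.
\tag{5.3}
$$

With $e_1=v(1-\delta)$ one has $|e_2e_3|\le\delta\,v^2$. The two-loop term is thus the larger one whenever $\delta\lesssim1.4\times10^{-3}\,|q_2q_3|/M^2$.

## 6 Asymmetries

Below the scalar thresholds the form factors are real. Of the asymmetries studied in Refs. [7, 8], those proportional to $\mathrm{Re}\,f_4$ are then the relevant ones.

For $e^+e^-\to W^+W^-$, the up-down asymmetries of Ref. [8] apply with (5.1) inserted. Photon exchange gives a relative correction of higher order in $1/M^2$.

For $e^+e^-\to ZZ$, the photon must be kept. Let $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. For electron chirality $\sigma$, the Born amplitude is proportional to $g_\sigma^2$, and the CP-odd amplitude to $g_\sigma f_4^{ZZZ}-s_Wc_Wf_4^{\gamma ZZ}$.

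The folded asymmetry $\mathcal A''$ of Ref. [8] is proportional to $(g_L^3-g_R^3)\,\mathrm{Re}\,f_4^{ZZZ}$. It therefore keeps its form under the replacement

$$
f_4^{ZZZ}\;\to\;f_4^{ZZZ}+\frac{\sin2\theta_W\,(1-4s_W^2)}{1-6s_W^2+12s_W^4}\,f_4^{\gamma ZZ}.
\tag{6.1}
$$

Both terms have the sign of $\mathrm{Im}\,J_{30}$ by (4.3), so they do not cancel.

## 7 Discussion

Exact alignment does not remove CP violation from the trilinear gauge vertices. It postpones it to two loops and replaces $\mathrm{Im}\,J_2$ by $\mathrm{Im}\,J_{30}$. The latter invariant thus enters processes with only Standard Model particles in the initial and final states. As shown in Ref. [5], a non-zero value in this limit requires hard breaking of the usual $\mathbb Z_2$ symmetry.

The decoupling behaviour also changes. Equations (5.1) and (4.3) scale like operators of dimension eight and ten. The dimension-twelve suppression of the $ZZZ$ vertex found in Ref. [9] is therefore, in the general 2HDM, special to one loop.

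The effects are small. With $s_W^2\simeq0.23$ and $g_Z^2\simeq0.55$,

$$
\frac{f_4^{ZWW}}{\mathrm{Im}\,J_{30}}\simeq1.0\times10^{-7}\,\frac{v^4}{M^4},\qquad
\frac{f_4^{ZZZ}}{\mathrm{Im}\,J_{30}}\simeq1.2\times10^{-9}\,\frac{v^6}{M^6},\qquad
\frac{f_4^{\gamma ZZ}}{\mathrm{Im}\,J_{30}}\simeq2.4\times10^{-10}\,\frac{v^6}{M^6}.
\tag{7.1}
$$

For comparison, the LHC limits on $f_4^{ZZZ}$ quoted in Refs. [8, 9] are of order $10^{-3}$.

Two kinds of two-loop terms have not been calculated here. The first vanishes with $Z_6$. Such terms matter away from alignment, but they do not make our result scheme dependent, since a one-loop shift of $Z_6$ first acts at three loops. The second involves quark Yukawa couplings of $\Phi_2$. A Yukawa vertex is itself a branch point, so by section 3.2 these terms do not contain $Z_7$ and simply add to (3.5).

## A The sunset diagram

### A.1 Derivation of (3.5)

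We use the worldline representation, whose two-loop Green functions are due to Schmidt and Schubert [14] (see also Ref. [15]). In Euclidean space every scalar product changes sign, and $D=\partial-iV$. Here $V=\sum_a\Lambda_a\epsilon_ae^{ik_a\cdot x}$, with $k_1=p_1$ and $k_{2,3}=-p_{2,3}$.

The cubic coupling is $h_{\alpha\beta\gamma}=q_\alpha\delta_{\beta\gamma}+q_\beta\delta_{\gamma\alpha}+q_\gamma\delta_{\alpha\beta}$. Let $G=G(x,y)$ be the matrix propagator in the background $V$. The sunset contributes

$$
\begin{aligned}
-S_{\rm eff}&=\frac1{12}\int_{x,y}h_{\alpha\beta\gamma}h_{\alpha'\beta'\gamma'}G_{\alpha\alpha'}G_{\beta\beta'}G_{\gamma\gamma'}\\
&=\int_{x,y}\left[\tfrac14(q^TGq)\,\mathrm{tr}(G^TG)+\tfrac12\,q^TGG^TGq\right].
\end{aligned}
\tag{A.1}
$$

The vertex $\Gamma$ is the part of the density of $-S_{\rm eff}$ that is linear in each $\epsilon_a$. With $r=x-y$,

$$
G(x,y)=\int_0^\infty\frac{dT\,e^{-r^2/4T}}{(4\pi T)^{d/2}}\;\mathbb E\;\mathcal P\exp\int_0^1du\,\big(iV\cdot\dot x-T\mathcal M^2\big).
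\tag{A.2}
$$

The path is $x(u)=y+ur+b(u)$, where $b$ is Gaussian with covariance $2T\delta^{\mu\nu}[\min(u,u')-uu']$.

Integrating the three Gaussians over $r$ gives the factor $(4\pi)^{-d}U^{-d/2}$ and leaves $r$ with variance $2t$ per component. The separation of two legs then has variance $2R_{ab}$ per component. The contractions are:

- the exponentials give $\exp\sum_{a<b}k_a\cdot k_bR_{ab}=e^E$;
- two velocities give $-\delta^{\mu\nu}\partial_a\partial_bR_{ab}$;
- one velocity with the exponentials gives $-i\sum_bk_b^\mu\,\partial_aR_{ab}$, where the term $b=a$ drops by transversality.

The coefficient of $(\epsilon_1\cdot\epsilon_2)(\epsilon_3\cdot k_1)$ is thus

$$
i^3\,(-\partial_1\partial_2R_{12})\,(-i)\,\partial_3(R_{13}-R_{23})\,e^E=K_{12;3}\,e^E .
\tag{A.3}
$$

The delta function in $\partial_1\partial_2R_{12}$ represents the seagull vertex. It drops out because $R_{13}-R_{23}$ vanishes on its support. The matrices in (A.1) give $\mathcal C$, and symmetrizing in legs 2 and 3 yields (3.5).

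### A.2 Convergence

The function $R_{ab}$ is the electrical resistance between two points of a network whose lines have resistances $T_\ell$. Any two points lie on a common cycle, so $R_{ab}\le\frac14\sum_\ell T_\ell$. For $s\ge4m^2$ this gives $E\le\frac14s\sum_\ell T_\ell$. Large $T$ is therefore exponentially damped when $s<4M_{\min}^2$.

When all $T_\ell$ scale as $\rho\to0$, we have $K=O(\rho^2)$, and the integral behaves as $\int d\rho$.

The only other zeros of $U$ occur when two of the $T_\ell$ are of order $\varepsilon\to0$. There the measure behaves as $d\varepsilon/\varepsilon$. If any leg lies on one of the two short lines, then $K=O(\varepsilon)$ and the integral converges.

If all legs lie on the long line $\ell$, then up to $O(\varepsilon)$ we may set $t=0$ and $\mathcal C=\mathrm{tr}(\Pi P_\ell)$. Here $\Pi$ is a linear combination of $qq^T$ and the unit matrix. This is the integrand of the first variation of the one-loop trace

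$$
\mathrm{Tr}\exp[-T_\ell(-D^2+\mathcal M^2+\eta\Pi)]
$$

with respect to $\eta$. The matrix $\mathcal M^2+\eta\Pi$ is diagonalized by a rephasing of $\Phi_2$, which commutes with $D$. The trace is therefore C-even for every $T_\ell$, and its $f_4$ component vanishes. After the $u$ integrations the integrand is again $O(\varepsilon)$, and we may set $d=4$.

### A.3 Extracting $\mathrm{Im}\,J_{30}$

The diagram is quadratic in $q$. Charge conjugation reverses the signs of $f_4$ and $q_3$, so $f_4=q_2q_3F(M_2^2,M_3^2)$.

The rephasing $\Phi_2\to i\Phi_2$ leaves $f_4$ unchanged, exchanges $M_2$ and $M_3$, and reverses the sign of $q_2q_3$. Hence $F$ is odd in $\Delta$. Since $\mathcal C$ is an entire function of $\Delta$, the form factor equals $q_2q_3\Delta=-\frac12v^4\,\mathrm{Im}\,J_{30}$ times a function that is regular away from thresholds.

### A.4 Heavy scalars

The leading term is of first order in $\Delta$, with all other mass differences neglected. Let $n=(0,1)^T$ and $\kappa=(q_2+iq_3)/\sqrt2$. Then

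$$
V_3=(\kappa^*n^\dagger\Phi_2+\text{H.c.})\,\Phi_2^\dagger\Phi_2,
$$

and the splitting is $\frac12\Delta(n^\dagger\Phi_2)^2+\text{H.c.}$

Denote by $G_{xy}$ the $2\times2$ propagator of a doublet of mass $M$. Abbreviate $[xz]=n^\dagger G_{xz}n$, $[xyz]=n^\dagger G_{xy}G_{yz}n$, and so on. With the splitting inserted at $z$, Wick's theorem gives

$$
-S_{\rm eff}=-\tfrac12\Delta\,\kappa^{*2}\int_{x,y,z}\Big\{[xz][yz]\,\mathrm{tr}(G_{xy}G_{yx})+2\,[xz][yxyz]+[xyz][yxz]\Big\}+\text{c.c.}
\tag{A.4}
$$

Each term contains two open paths that start at $z$, one ending at $x$ and one at $y$.

The conjugate term reverses all paths, which changes the sign of the $f_4$ structure. The braces are therefore multiplied by $-\frac12\Delta(\kappa^{*2}-\kappa^2)=iq_2q_3\Delta$.

We place $z$ on line $A$ at position $u$, with measure $T_A\,du$, and write

$$
\langle f\rangle=\frac1{(4\pi)^4}\int\frac{d^3T}{U^2}\,e^{-M^2(T_A+T_B+T_C)}f .
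\tag{A.5}
$$

## B The $ZZZ$ and $\gamma ZZ$ vertices

For neutral legs, the braces in (A.4) reduce to

$$
[xz][yz]\,\big(G^+_{xy}G^+_{yx}+4\,G^0_{xy}G^0_{yx}\big),
\tag{B.1}
$$

where the superscripts label the components of the doublet. The closed loop is even in the gauge fields, so line $A$ carries one leg or three.

By Bose symmetry, $i\mathcal F$ equals the coefficient $X$ of $(\epsilon_1\cdot\epsilon_2)(\epsilon_3\cdot p_1)$. When legs 1 and 2 enter symmetrically, the antisymmetry of $K_{12;3}$ removes the term of order $E^0$. It also selects the part $\frac12(p_1^2-p_2^2)(R_{13}-R_{23})$ of $E$. To leading order, then,

$$
K_{12;3}\,e^E\;\to\;\tfrac12(p_1^2-p_2^2)\,(T_{\ell_1}\delta_{\ell_1\ell_2}-t)\;\partial_3(R_{13}-R_{23})^2 .
\tag{B.2}
$$

### B.1 One leg on line $A$

We treat the charged loop for arbitrary masses, since it is the only contribution to $\gamma ZZ$. Put leg 3 on line $A$, and legs 1 and 2 on the loop, with charges $Q_1,Q_2\in\{e,z_+\}$.

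On $(H_2,H_3)$ the $Z$ couples through $\Lambda=z_0\begin{pmatrix}0&i\\-i&0\end{pmatrix}$. Hence

$$
\mathcal C=iq_2q_3\,z_0Q_1Q_2\,\eta_1\eta_2\,\sinh[\Delta T_A(2u_3-1)]\;e^{-M^2T_A-M_{H^\pm}^2(T_B+T_C)},
\tag{B.3}
$$

where $\eta_a=-1$ on line $B$ and $+1$ on line $C$.

The weight (B.3) is odd in $2u_3-1$. The odd part of $\partial_3(R_{13}-R_{23})^2$ is $4t^2(u_1-u_2)^2(2u_3-1)$. Furthermore,

$$
\sum_{\ell_1,\ell_2}\eta_1\eta_2\,(T_{\ell_1}\delta_{\ell_1\ell_2}-t)=T_B+T_C,\qquad \int du_1du_2\,(u_1-u_2)^2=\tfrac16 .
$$

This placement therefore gives $X=iz_0Q_1Q_2\,c\,(p_1^2-p_2^2)$, with

$$
c=\frac{q_2q_3}{3(4\pi)^4}\int\frac{d^3T}{U^2}\,t^2(T_B+T_C)\,e^{-M^2T_A-M_{H^\pm}^2(T_B+T_C)}\int_0^1dw\,w\sinh(\Delta T_Aw).
\tag{B.4}
$$

The other placements follow from gauge invariance. The closed loop is gauge invariant, so its derivative expansion starts with two field strengths. The odd weight on line $A$ annihilates a constant $Z$ field. For transverse fields, the only three-derivative operator is thus $\partial_\mu Z_\nu F^{\mu\rho}F^\nu{}_\rho$.

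When the explicit $Z$ in this operator is leg 3, 1 or 2, it contributes to $X$ in the ratio $(p_1^2-p_2^2):(-p_3^2):p_3^2$. A photon cannot sit on line $A$. Summing the allowed placements gives

$$
\mathcal F^{\gamma ZZ}=c\,e\,z_0z_+\,s,\qquad \mathcal F^{ZZZ}\big|_{H^\pm\text{ loop}}=c\,z_0z_+^2\,(s-M_Z^2).
\tag{B.5}
$$

The first relation is (4.5).

For nearly degenerate masses, $c=\frac29q_2q_3\Delta\,\langle T_AT_Bt^2\rangle$. By (B.1), the neutral loop is then included by $z_+^2\to z_+^2+4z_0^2$.

### B.2 Three legs on line $A$

The closed loop gives a factor 5. Each leg carries the charge $z_0\,\sigma(u_a)$, with $\sigma(u')=\mathrm{sgn}(u'-u)$. On line $A$ we have $R_{ab}=T_Af_{u_a}(u_b)$, where

$$
f_p(u')=|u'-p|-\nu(u'-p)^2,\qquad \nu=1-t/T_A .
$$

The $u_3$ integrand of (B.2) is a total derivative on either side of $z$. It leaves boundary terms at $p=0,1,u$, with weights $1,1,-2$. Hence

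$$
\int du\,d^3u_a\;\sigma(u_1)\sigma(u_2)\sigma(u_3)\,\partial_3(R_{13}-R_{23})^2=2T_A^2\,(I_0+I_1-2I_u),
\tag{B.6}
$$

where

$$
I_p=\int_0^1du\left[m_0\,(m_2-2\nu m_3+\nu^2m_4)-(m_1-\nu m_2)^2\right],\qquad m_k=\int_0^1du'\,\sigma(u')\,|u'-p|^k .
$$

For $p=0$, $m_k=(1-2u^{k+1})/(k+1)$. For $p=u$, $m_k=[(1-u)^{k+1}-u^{k+1}]/(k+1)$. The point $p=1$ is equivalent to $p=0$ by reflection. These give

$$
I_0=I_1=-\frac1{60}+\frac{\nu}{30}-\frac{\nu^2}{63},\qquad I_u=\frac1{60}-\frac{\nu}{30}+\frac{11\nu^2}{630}.
\tag{B.7}
$$

Thus (B.6) equals $-\frac2{15}T_A^2(1-\nu)^2=-\frac2{15}t^2$. It vanishes at $t=0$, as appendix A.2 requires.

We now restore the factor $\frac12(s-M_Z^2)(T_A-t)$, the measure $T_A$ and the couplings, and add (B.5):

$$
\mathcal F^{ZZZ}=q_2q_3\Delta\,(s-M_Z^2)\,z_0\left[\tfrac29(z_+^2+4z_0^2)\langle T_AT_Bt^2\rangle-\tfrac13z_0^2\langle T_At^2(T_A-t)\rangle\right].
\tag{B.8}
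$$

Inserting (D.5) in (B.5) and (B.8) gives (4.3).

## C The $ZW^+W^-$ vertex

At leading order we may set $e^E=1$. The two $W$ legs must lie on the same path $\gamma$ of (A.4), and they give a factor $g^2/2$. On an open path, charge conservation allows only one ordering.

The kernel is a total derivative in the position $p$ of leg 1:

$$
K_{12;3}+K_{13;2}=\partial_p\Psi(p),\qquad \Psi(p)=\partial_2(R_{2p}-R_{23})\;\partial_3(R_{3p}-R_{23}).
\tag{C.1}
$$

The function $\Psi$ is continuous, and it vanishes when $p$ coincides with either $W$ leg. Segments between the two $W$ legs, and closed loops, therefore give nothing. This removes the photon form factor at this order. For the $Z$, only the ends of the open paths remain:

$$
z_0\,[\Psi(x)+\Psi(y)-2\Psi(z)].
$$

Since $\Psi$ is symmetric in the $W$ positions, the ordered integral is half the unordered one. Call the unordered integral of the bracket $\mathcal Q_\gamma$. Then

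$$
2i\mathcal F^{ZWW}=iq_2q_3\Delta\,\frac{g^2z_0}{4}\left\langle T_A\int_0^1du\,\mathcal Q\right\rangle,
\tag{C.2}
$$

where $\mathcal Q$ is the sum of the $\mathcal Q_\gamma$ with the multiplicities of (A.4).

For a path from $z$ to $x$, put

$$
\varphi(b)=R_{xb}-R_{zb},\qquad \varrho(b)=R_{xb}+R_{yb}-2R_{zb}.
$$

Expanding the product in (C.1), the $p$-independent term cancels in the bracket, and

$$
\mathcal Q_\gamma=\varphi(x)^2+\varphi(y)^2-2\varphi(z)^2-2\int_\gamma\varphi\,d\varrho .
\tag{C.3}
$$

For a closed path the analogue of $\varphi$ is zero, so $\mathcal Q_\gamma=0$.

Both $\varphi$ and $\varrho$ are linear between the nodes $x,y,z$. With $R_x=R_{xz}$ and $R_y=R_{yz}$, their values at the nodes are:

| | $z$ | $x$ | $y$ |
|---|---|---|---|
| $\varphi$ | $R_x$ | $-R_x$ | $t-R_y$ |
| $\varrho$ | $R_x+R_y$ | $t-2R_x$ | $t-2R_y$ |

On the direct path $z\to x$ the mean of $\varphi$ vanishes, so

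$$
\mathcal Q_{\rm dir}=(t-R_y)^2-R_x^2 .
$$

An additional circuit $x\to y\to x$ changes nothing. On the path $z\to y\to x$,

$$
2\int\varphi\,d\varrho=(t-R_x-3R_y)(t+R_x-R_y)+2(R_y-R_x)(t-R_x-R_y)=\lambda,
$$

where $\lambda=(R_x+R_y-t)^2-4R_xR_y$. Paths ending at $y$ follow by exchanging $x\leftrightarrow y$.

The three terms of (A.4) have weights 2 (from the trace), 2 and 1. Only the last contains indirect paths. Therefore

$$
\mathcal Q=10\,t\,(t-R_x-R_y)-2\lambda .
\tag{C.4}
$$

From (3.4), $R_x+R_y-t=2u(1-u)(T_A-t)$ and $\lambda=-4u(1-u)T_At$. Thus $\mathcal Q=-4u(1-u)\,t\,(3T_A-5t)$, and

$$
\mathcal F^{ZWW}=-\tfrac1{12}\,q_2q_3\Delta\,g^2z_0\,\langle T_At\,(3T_A-5t)\rangle .
\tag{C.5}
$$

Inserting (D.5) and dividing by $g_{ZWW}$ gives (5.1).

## D The vacuum integrals

Set $M=1$. In four dimensions, the Gaussian of appendix A.1 has moments $\mathbb E\,r^{2k}=4^k(k+1)!\,t^k$. Doing the $T$ integrals at fixed $r$ gives modified Bessel functions:

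$$
(4\pi)^4\langle T_A^aT_B^bT_C^c\,t^k\rangle=\frac1{4^k(k+1)!}\int_0^\infty dr\,r^{2k+3}\left(\frac r2\right)^{a+b+c-3}K_{a-1}K_{b-1}K_{c-1}.
\tag{D.1}
$$

Define $\mu^{(n)}_k=\int_0^\infty dr\,r^kK_0^{3-n}K_1^n$. Integration by parts, with $K_0'=-K_1$ and $(rK_1)'=-rK_0$, gives

$$
(k+1-n)\,\mu^{(n)}_k=(3-n)\,\mu^{(n+1)}_{k+1}+n\,\mu^{(n-1)}_{k+1},\qquad k\ge n.
\tag{D.2}
$$

Integrating the derivative of $(rK_1)^3$ gives $\mu^{(2)}_3=\frac13$. The only external input is $\mu^{(0)}_1=\int_0^\infty dr\,rK_0^3=\frac34L$ [16]. Successively,

$$
\begin{gathered}
\mu^{(1)}_2=\tfrac12L,\qquad \mu^{(0)}_3=L-\tfrac23,\qquad \mu^{(1)}_4=\tfrac43\mu^{(0)}_3,\qquad \mu^{(3)}_4=\tfrac29(11-12L),\\
\mu^{(2)}_5=\tfrac23\mu^{(3)}_4,\qquad \mu^{(0)}_5=\tfrac8{27}(30L-23),\qquad \mu^{(1)}_6=2\mu^{(0)}_5,\\
\mu^{(3)}_6=\tfrac{16}9(19-24L),\qquad \mu^{(2)}_7=\tfrac43\mu^{(3)}_6 .
\end{gathered}
\tag{D.3}
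$$

By (D.1), in units of $(4\pi)^{-4}$,

$$
\begin{gathered}
\langle T_A^2t\rangle=\tfrac14\mu^{(3)}_4,\qquad \langle T_At^2\rangle=\tfrac1{24}\mu^{(2)}_5,\qquad \langle T_AT_Bt^2\rangle=\tfrac1{48}\mu^{(1)}_6,\\
\langle T_A^2t^2\rangle=\tfrac1{48}\mu^{(3)}_6,\qquad \langle T_At^3\rangle=\tfrac1{384}\mu^{(2)}_7 .
\end{gathered}
\tag{D.4}
$$

Restoring the mass,

$$
\begin{aligned}
\langle T_At(3T_A-5t)\rangle&=\frac{11(11-12L)}{81\,(4\pi)^4M^4},\\
\langle T_AT_Bt^2\rangle&=\frac{30L-23}{81\,(4\pi)^4M^6},\\
\langle T_At^2(T_A-t)\rangle&=\frac{5(19-24L)}{162\,(4\pi)^4M^6}.
\end{aligned}
\tag{D.5}
$$

## E The one-loop $ZWW$ term for heavy scalars

In LoopTools notation, the result of Ref. [8] is

$$
f_4^{ZWW}=-\frac{g_Z^2}{(4\pi)^2}\frac{e_1e_2e_3}{v^3}\sum_{i,j,k}\epsilon_{ijk}\Big[C_{001}(s,M_W^2,M_W^2,M_i^2,M_j^2,M_W^2)-C_{001}(s,M_W^2,M_W^2,M_i^2,M_j^2,M_{H^\pm}^2)\Big].
$$

At zero external momenta, the part of $C_{001}$ that survives the antisymmetrization is

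$$
A(a,b,c)\equiv C_{001}(a,b,c)-C_{001}(b,a,c)=\tfrac12\int d^2x\,(x_2-x_1)\ln(x_1a+x_2b+x_3c),
$$

where $a,b,c$ are the squared internal masses and $x_1+x_2+x_3=1$.

Neglect $M_1$ and $M_W$. To first order in $M_3^2-M_2^2$, each sum equals

$$
(M_3^2-M_2^2)\left[\partial_bA(M^2,M^2,c)-\partial_bA(0,M^2,c)\right].
$$

The bracket is $(\frac1{36}-0)/M^2$ for $c=0$, and $(\frac1{48}-\frac1{72})/M^2$ for $c=M^2$. The difference is $1/(48M^2)$, which gives (5.2).
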